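\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\sfM}{\mathsf M}
\newcommand{\huaO}{\mathcal O}
\newcommand{\huaE}{\mathcal E}
\newcommand{\huaH}{\mathcal H}
\newcommand{\huaM}{\mathcal M}
\newcommand{\huaR}{\mathcal R}
\newcommand{\huaT}{\mathcal T}
\newcommand{\huaY}{\mathcal Y}
\newcommand{\frkB}{\mathfrak B}
\newcommand{\frka}{\mathfrak a}
\newcommand{\frkb}{\mathfrak b}
\newcommand{\frkc}{\mathfrak c}
\newcommand{\frkh}{\mathfrak h}
\newcommand{\frkl}{\mathfrak l}
\newcommand{\frkm}{\mathfrak m}
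\newcommand{\frkn}{\mathfrak n}
\newcommand{\frkp}{\mathfrak p}
\newcommand{\frkr}{\mathfrak r}
\newcommand{\frks}{\mathfrak s}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\def\qed{\hfill ~\vrule height6pt width6pt depth0pt\vspace{3mm}}

\begin{document}

\title[An Ado theorem for noncommutative Poisson bialgebras]{An Ado theorem for noncommutative Poisson algebras and bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that a finite dimensional noncommutative Poisson algebra is coherent if and only if it is a subquotient of a matrix algebra over $\K[\hbar,\hbar^{-1}]$ with the bracket $\hbar^{-1}(ab-ba)$. We show that an invariant bilinear form can be realized at the same time as a sum of residues of matrix traces. This gives a construction of all finite dimensional noncommutative Poisson bialgebras, including Poisson bialgebras, Lie bialgebras and antisymmetric infinitesimal bialgebras, from pairs of isotropic algebras of polynomial matrices. The proofs rest on a description of the free coherent algebra as the global sections of a sheaf on the projective line with coordinate $\hbar$.
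\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The goal of this paper is to obtain all finite dimensional coherent noncommutative Poisson algebras, and all noncommutative Poisson bialgebras, from the product, the commutator and the trace of matrices.

\subsection{Noncommutative Poisson algebras and Dirac's rule}

Noncommutative Poisson algebras were studied by Xu \cite{Xu}. The coherent ones were singled out by Liu, Bai and Sheng \cite{LBS} as the algebras that admit a bialgebra theory. We write $[x,y]=xy-yx$.

\begin{defi}
A {\bf noncommutative Poisson algebra} is an associative algebra $P$ with a Lie bracket $\{-,-\}$ such that each $\ad_x=\{x,-\}$ is a derivation of the product. It is {\bf coherent} if the expression
$$\mathrm c(x,y,z)=[\{x,y\},z]+[\{y,z\},x]+[\{z,x\},y]$$
vanishes identically. Subalgebras, ideals and homomorphisms refer to both operations, and a {\bf subquotient} is a quotient of a subalgebra.
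\end{defi}

Dirac \cite[\S21]{Dirac} argued from the Leibniz rule that the bracket of noncommuting observables has to be
\begin{equation}\label{eq:Dirac}
\{a,b\}=\hbar^{-1}(ab-ba).
\end{equation}
Voronov \cite{Vor} used the identity behind this argument to study the Poisson envelope of a Lie algebra. Farkas and Letzter \cite{FL} turned the argument into a theorem: on a prime algebra which is not commutative, the bracket is the commutator times an element of the extended centroid. For special classes of finite dimensional algebras, see \cite{Kubo,YYZ}.

Without primeness, \eqref{eq:Dirac} fails. Commutative Poisson algebras and Lie algebras with the zero product are coherent, and their brackets are invisible to the commutator. Our first theorem says that \eqref{eq:Dirac} nevertheless accounts for every coherent algebra, once subquotients are allowed.

\begin{defi}
For $p\in\K\cup\{\infty\}$, define coherent algebras $\sfM_{n,p}$ by
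\begin{align*}
\sfM_{n,p}&=M_n(\K[t]),&\{a,b\}&=(p+t)[a,b],\qquad p\in\K,\\
\sfM_{n,\infty}&=\K 1+tM_n(\K[t]),&\{a,b\}&=t^{-1}[a,b].
\end{align*}
\end{defi}

These are subalgebras of $M_n(\K[\hbar,\hbar^{-1}])$ with the bracket \eqref{eq:Dirac}, through $t=\hbar^{-1}-p$ and $t=\hbar$ respectively. Algebras of the second kind appear in the work of Mikhailov and Vanhaecke \cite{MV}.

\begin{thm}\label{thm:A}
For a finite dimensional noncommutative Poisson algebra $P$, the following statements are equivalent:
\begin{enumerate}[\rm(i)]
\item $P$ is coherent.
\item For some $n$, $P$ is a subquotient of $M_n(\K[\hbar,\hbar^{-1}])$ with the bracket \eqref{eq:Dirac}.
\item $P$ is a subquotient of a finite direct sum of finite dimensional algebras of the form $\sfM_{n,p}/t^N\sfM_{n,p}$.
\end{enumerate}
\end{thm}

This is an analogue of Ado's theorem \cite{Ado}. Quotients cannot be avoided, since a commutative subalgebra of the algebra in (ii) has zero bracket. Coherence is a mild restriction: an arbitrary noncommutative Poisson algebra becomes coherent modulo a canonical ideal with zero product (Proposition \ref{pro:basic}).

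\subsection{Matrix models for noncommutative Poisson bialgebras}

A symmetric bilinear form $\frkB$ is {\bf invariant} if $\frkB(ab,c)=\frkB(a,bc)$ and $\frkB(\{a,b\},c)=\frkB(a,\{b,c\})$. A {\bf quadratic algebra} will mean a finite dimensional noncommutative Poisson algebra with a nondegenerate invariant symmetric form. A {\bf Manin triple} is a quadratic algebra decomposed as a direct sum of two isotropic subalgebras. By \cite[Section 3]{LBS}, a noncommutative Poisson bialgebra $(P,\Delta,\delta)$ is the same as a Manin triple $P\oplus P^*$ for the natural pairing, where $\Delta$ and $\delta$ are dual to the product and the bracket of $P^*$.

This notion contains Lie bialgebras, Poisson bialgebras \cite{NB} and antisymmetric infinitesimal bialgebras \cite{Bai}. Known constructions start from additional data, such as solutions of the Poisson Yang-Baxter equation \cite{LBS}, pre-Poisson structures \cite{LS}, or deformations whose quasiclassical limit is taken \cite{CBG,CB}. We give one construction that produces every example. Below, $[t^m]g$ denotes the coefficient of $t^m$ in $g$, that is, the residue of $t^{-m-1}g\,dt$ at $t=0$.

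\begin{defi}
A {\bf matrix model} is a finite direct sum $\sfM=\bigoplus_\nu\sfM_{n_\nu,p_\nu}$ together with an invariant symmetric form
\begin{equation}\label{eq:form}
\langle a,b\rangle=\sum_\nu c_\nu\,[t^{m_\nu}]\tr(a_\nu b_\nu),\qquad c_\nu\in\K,\ m_\nu\geq0.
\end{equation}
\end{defi}

\begin{thm}\label{thm:B}
\begin{enumerate}[\rm(i)]
\item Up to isometric isomorphism, the quadratic algebras are exactly the algebras $Q/(Q\cap Q^\perp)$, where $Q$ is a subalgebra of a matrix model.
\item Let $Q_+$ and $Q_-$ be isotropic subalgebras of a matrix model whose sum is a subalgebra. Then $P=Q_+/(Q_+\cap Q_-^\perp)$ is a noncommutative Poisson bialgebra, with $P^*=Q_-/(Q_-\cap Q_+^\perp)$ and
$$\langle\Delta(a),b\otimes c\rangle=\langle a,bc\rangle,\qquad\langle\delta(a),b\otimes c\rangle=\langle a,\{b,c\}\rangle$$
for all $a\in Q_+$ and $b,c\in Q_-$. Every finite dimensional noncommutative Poisson bialgebra arises in this way.
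\end{enumerate}
\end{thm}

Already for Lie algebras, this goes beyond Ado's theorem, which gives no control of invariant forms. For example, every trace form of a solvable Lie algebra vanishes on the derived algebra, while there are many nonabelian solvable quadratic Lie algebras \cite{MeR}. We find that each quadratic Lie algebra is an isometric subquotient of a sum of current algebras $\mathfrak{gl}_n(\K[t])$ (Corollary \ref{cor:Lie}). We have not found this statement in the literature.

\subsection{Free algebras and the projective line}

We first determine the free coherent algebra: it is the subalgebra generated by $V$ in $T(V)[\hbar^{-1}]$, with the bracket \eqref{eq:Dirac} (Theorem \ref{thm:free}). Hence it is the Rees algebra of Kapranov's commutator filtration \cite{Kap}. It is also the space of global sections of a sheaf on $\PP^1$, whose fibres are the free Poisson algebra at $\hbar=0$ and the free associative algebra elsewhere. The underlying interpolation between Poisson and associative algebras is due to Livernet and Loday; see \cite{MR}.

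An invariant form on a finite dimensional algebra pulls back to a linear functional on these global sections. The main step is to write this functional as a sum of functionals supported at finitely many points of $\PP^1$, each of which still factors through a finite dimensional algebra. Each local term is then expressed by matrix traces.

\subsection{Outline of the paper}

In Section \ref{sec:free}, we describe the free coherent algebra. In Section \ref{sec:traces}, we identify its invariant forms with traces. In Section \ref{sec:local}, we localize traces on $\PP^1$. In Section \ref{sec:matrix}, we express the local terms by matrices. In Section \ref{sec:main}, we prove Theorems \ref{thm:A} and \ref{thm:B} and give examples.

Throughout, $\K$ is an algebraically closed field of characteristic $0$ and $\LL=\K(\hbar)$. Algebras need not be unital or finite dimensional, and $A^+$ denotes $A$ with a unit adjoined. Every associative $\LL$-algebra carries the bracket \eqref{eq:Dirac}, and it is coherent by the Jacobi identity.

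\section{Free coherent noncommutative Poisson algebras}\label{sec:free}

We begin with the identity on which \cite{Dirac,FL,Vor} are based.

\begin{lem}\label{lem:Dirac}
In a noncommutative Poisson algebra $P$, we have
\begin{equation}\label{eq:identity}
\{a,b\}\,w\,[c,d]=[a,b]\,w\,\{c,d\},\qquad\forall~a,b,c,d\in P,\ w\in P^+.
\end{equation}
\end{lem}
\pf Expanding $\{ac,bd\}$ by the Leibniz rule in the two possible orders gives the case $w=1$. Replacing $c$ by $wc$ and using this case once more gives the general one.\qed

\begin{pro}\label{pro:basic}
\begin{enumerate}[\rm(i)]
\item In a noncommutative Poisson algebra $P$, the span $C$ of $P^+\mathrm c(P,P,P)P^+$ is an ideal, $C\cdot C=0$, and $P/C$ is coherent.
\item Every quadratic algebra is coherent.
\item Every finite dimensional coherent algebra is a quotient of a quadratic algebra.
\end{enumerate}
\end{pro}
\pf (i) Each $\ad_a$ is a derivation of both operations, so $C$ is an ideal. By \eqref{eq:identity},
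$$\mathrm c(x,y,z)\,w\,[a,b]=\sum_{\rm cyclic}[[x,y],z]\,w\,\{a,b\}=0.$$
Since the values of $\mathrm c$ are sums of commutators, $C\cdot C=0$.

(ii) The Leibniz rule gives $\mathrm c(x,y,z)=\{x,yz\}+\{y,zx\}+\{z,xy\}$. By invariance,
$$\frkB(\mathrm c(x,y,z),w)=\frkB\big(x,\{yz,w\}-\{y,w\}z-y\{z,w\}\big)=0.$$

(iii) If $P$ is coherent, then the dual of the regular representation is a representation \cite[Section 2]{LBS}. The semi-direct product $P\ltimes P^*$ is quadratic for the natural pairing and maps onto $P$.\qed

Let $V$ have the basis $x_1,\dots,x_r$. Let $T=\bigoplus_{n\geq1}T_n$ be the free associative algebra on $V$, and let $\frkl\subset T$ be the free Lie algebra on $V$, so that $T^+=U(\frkl)$. For any Lie algebra $\frkp$, we denote by $U_k(\frkp)\subset U(\frkp)$ the span of the products of at most $k$ elements of $\frkp$. Let $S^k\subset T$ be the image of the $k$-th symmetric power of $\frkl$ under symmetrization, and put $S^k_n=S^k\cap T_n$. By the Poincar\'e-Birkhoff-Witt theorem, $T_n=\bigoplus_{k=1}^nS^k_n$, and $[V,S^k_{n-1}]\subset S^k_n$. We write $T_\LL=T\otimes\LL$, and $T_\LL^+=T^+\otimes\LL$.

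\begin{thm}\label{thm:free}
Let $F$ be the free coherent noncommutative Poisson algebra on $V$. Then the homomorphism $F\to T_\LL$ extending the identity of $V$ is injective, and its image is
\begin{equation}\label{eq:F}
\bigoplus_{n\geq k\geq1}S^k_n\otimes\operatorname{span}\{1,\hbar^{-1},\dots,\hbar^{k-n}\}.
\end{equation}
\end{thm}
\pf By the Leibniz rule, $F$ is spanned by products of Lie monomials for $\{-,-\}$. A product of $k$ such monomials of total degree $n$ maps to $\hbar^{k-n}y_1\cdots y_k$ with $y_i\in\frkl$. For $k\leq n$, these products $y_1\cdots y_k$ span $U_k(\frkl)\cap T_n$. Indeed, a shorter product has a factor of degree at least two, which is a sum of products of two Lie elements. This gives \eqref{eq:F}.

For injectivity, let $(\g,\{-,-\})$ be the free Lie algebra on $V$. Let $\Omega$ be the cobar construction of its Chevalley-Eilenberg coalgebra. This is the nonunital tensor algebra on $\bigoplus_{k\geq1}\wedge^k\g$, with $\wedge^k\g$ in homological degree $k-1$. Its differential is a sum $d'+d''$ of anticommuting differentials, induced by the coproduct and the bracket respectively. On $\wedge^2\g$ they are
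$$d'(a\wedge b)=[a,b],\qquad d''(a\wedge b)=-\{a,b\}.$$
The algebra $\Omega_0$ is the tensor algebra on $\g$, and it maps onto $F$.

For $(\alpha,\beta)\neq(0,0)$, the differential $\alpha d'+\beta d''$ has no homology in positive degrees. If $\alpha\neq0$, this is the fact that the cobar construction resolves the enveloping algebra \cite[Section 3.6]{LV}, applied to the bracket $(\beta/\alpha)\{-,-\}$. If $\alpha=0$, it follows from the K\"unneth formula, since $H_k(\g)=0$ for $k\geq2$.

Now consider the complexes
$$(\Omega[\hbar],\,d'+\hbar d'')\qquad\mbox{and}\qquad(\Omega[\hbar^{-1}],\,\hbar^{-1}d'+d'').$$
In each degree with respect to $V$, they are bounded complexes of finitely generated free modules over a principal ideal domain, and their fibres are exact in positive degrees. Hence they are exact in positive degrees, and their $H_0$ is torsion free. After tensoring with $\LL$, $H_0$ becomes the nonunital enveloping algebra of the free Lie algebra $(\g\otimes\LL,\hbar\{-,-\})$, which is $T_\LL$. So in both cases $H_0$ embeds in $T_\LL$.

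Let $f\in\Omega_0$ map to zero in $T_\LL$. Then there are $a\in\Omega_1[\hbar]$ and $b\in\hbar^{-1}\Omega_1[\hbar^{-1}]$ with
$$f=(d'+\hbar d'')a=(d'+\hbar d'')b.$$
By exactness over $\K[\hbar,\hbar^{-1}]$, we have $a-b=(d'+\hbar d'')\sum_ic_i\hbar^i$ with $c_i\in\Omega_2$. Constant terms give $f=d'a_0$ and $a_0=d'c_0+d''c_{-1}$. Thus $f=d'd''c_{-1}$.

As an $\Omega_0^+$-bimodule, $\Omega_2$ is generated by the elements $x\wedge y\wedge z$ and $(x\wedge y)w(z\wedge z')$, with $x,y,z,z'\in\g$ and $w\in\Omega_0^+$. Their images under $d'd''$ are
$$\pm\,\mathrm c(x,y,z)\qquad\mbox{and}\qquad[x,y]\,w\,\{z,z'\}-\{x,y\}\,w\,[z,z'].$$
These vanish in $F$ by coherence and Lemma \ref{lem:Dirac}. Therefore $f$ maps to zero in $F$.\qed

From now on we identify $F$ with the space \eqref{eq:F}.

\begin{cor}
An identity holds in all the algebras $(M_n(\K),\lambda[-,-])$, with $n\geq1$ and $\lambda\in\K$, if and only if it holds in all coherent algebras. The operad of coherent algebras has dimension $n!\,(n+1-\sum_{i=1}^n1/i)$ in arity $n$, that is, $1,3,13,70,446,\dots$
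\end{cor}
\pf A nonzero element of $F\subset T[\hbar^{-1}]$ remains nonzero for some value $\hbar^{-1}=\lambda$, and matrix representations separate the points of $T$. For $r=n$, the multilinear part of $S^k_n$ has dimension $s(n,k)$, the number of permutations of $n$ letters with $k$ cycles. By \eqref{eq:F}, the required dimension is $\sum_k(n-k+1)s(n,k)$, and $\sum_kk\,s(n,k)=n!\sum_{i=1}^n1/i$.\qed

\section{Invariant forms and traces}\label{sec:traces}

The {\bf cyclic derivatives} $\partial_i:T^+\to T^+$ of \cite{RSS} are defined on words by $\partial_iw=\sum_{w=w'x_iw''}w''w'$. They vanish on $[T,T]=\sum_i[x_i,T]$, and they commute with the shifts $x_j\mapsto x_j+\chi_j$ by scalars. For $g_i\in T^+$, we have (see \cite{Voi})
\begin{equation}\label{eq:gradient}
\sum_i[x_i,g_i]=0\iff\mbox{there is }w\in T\mbox{ with }g_i=\partial_iw\mbox{ for all }i.
\end{equation}
Indeed, the left side says that $\sum_ix_ig_i$ is invariant under cyclic rotation, and for a word $w$ the element $\sum_ix_i\partial_iw$ is the sum of its rotations. The same statements hold over $\LL$.

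\begin{defi}
A {\bf trace} on $F$ is a linear functional on $F_\natural=F/([F,F]+\{F,F\})$. It is {\bf finite} if it vanishes on an ideal of finite codimension in $F$. A {\bf Rees space} is a subspace of the form
$$\bigoplus_{j\geq0}E^j\otimes\operatorname{span}\{1,\hbar^{-1},\dots,\hbar^{-j}\}\subset E\otimes\LL,$$
where $E=\bigoplus_{j\geq0}E^j$ is a graded vector space over $\K$.
\end{defi}

By Theorem \ref{thm:free}, $F$ is a Rees space.

\begin{pro}\label{pro:traces}
\begin{enumerate}[\rm(i)]
\item We have $F\cap[T_\LL,T_\LL]=[F,F]+\{F,F\}$, and $F_\natural$ is a Rees space in $T_\LL/[T_\LL,T_\LL]$.
\item We have $\partial_iU_k(\frkl)\subset U_k(\frkl)$ for all $i$ and $k$.
\item For every invariant symmetric form $\frkB$ on $F$, there is a trace $\varphi$ with $\frkB(a,b)=\varphi(ab)$ for all $a,b\in F$.
\end{enumerate}
\end{pro}
\pf (i) Since $[T,T]=\bigoplus_{n,k}[V,S^k_{n-1}]$, the intersection is spanned by the elements $\hbar^{-j}[x_i,w]$ with $w\in S^k_{n-1}$ and $0\leq j\leq n-k$. For $j=0$, such an element lies in $[F,F]$. For $j\geq1$, it equals $\{x_i,\hbar^{1-j}w\}\in\{F,F\}$. The reverse inclusion is clear. Thus $F_\natural$ is given by \eqref{eq:F} with $S^k_n/[V,S^k_{n-1}]$ in place of $S^k_n$.

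(ii) and (iii) Let $a,b$ be monomials in the $x_i$ for the two operations, of total degree $n$. Let $\dot a,\dot b$ be their derivatives in the direction $x_i\mapsto y_i$, where the $y_i$ are new letters. Each term of $\frkB(\dot a,b)+\frkB(a,\dot b)$ contains exactly one new letter. Invariance and symmetry allow us to move all the operations away from that letter. So there are $g_i\in F$ such that
\begin{equation}\label{eq:move}
\frkB(\dot a,b)+\frkB(a,\dot b)=\sum_i\frkB(y_i,g_i)
\end{equation}
for every coherent algebra, every vector-valued invariant symmetric form on it, and every substitution for the letters.

Apply this to the free associative $\LL$-algebra on the $x_i$ and $y_i$, with the form given by the product modulo commutators. The left side of \eqref{eq:move} becomes $\sum_iy_i\partial_i(ab)$, whence $g_i=\partial_i(ab)$. Since $\partial_i$ kills brackets, it maps the degree $n$ part of $F$ into $F$ for all $n\geq2$. By \eqref{eq:F}, this gives $\partial_i(U_k(\frkl)\cap T_n)\subset U_{k-1}(\frkl)$ for $1\leq k\leq n$, and (ii) follows.

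Now apply \eqref{eq:move} to the given form on $F$, with $y_i=x_i$. We get $n\frkB(a,b)=\sum_i\frkB(x_i,\partial_i(ab))$. So we may define $\varphi$ to be zero on $V$, and $\varphi(f)=\frac1n\sum_i\frkB(x_i,\partial_if)$ for $f$ of degree $n\geq2$.\qed

\section{Localization of traces on the projective line}\label{sec:local}

Let $\PP^1$ have homogeneous coordinates $(u:v)$ with $\hbar=u/v$, and structure sheaf $\huaO$. We label a point by the value $p\in\K\cup\{\infty\}$ of $\hbar^{-1}$. The local parameter $t$ at $p$ is $\hbar^{-1}-p$ for $p\in\K$, and $\hbar$ for $p=\infty$. For a subspace $Y$ of an $\LL$-vector space, $\huaO Y$ denotes the subsheaf of the constant sheaf generated by $Y$. We put $F_p=\huaO_pF\subset T_\LL$. The aim of this section is the following theorem.

\begin{thm}\label{thm:local}
Let $\varphi$ be a finite trace on $F$. Then $\varphi=\sum_{p\in Z}\varphi_p|_F$ for a finite set $Z\subset\PP^1$ and linear functionals $\varphi_p$ on $F_p$ with the following properties:
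\begin{enumerate}[\rm(i)]
\item $\varphi_p$ vanishes on $F_p\cap[T_\LL,T_\LL]$;
\item $\varphi_p$ vanishes on an ideal of $F_p$ which is an $\huaO_p$-submodule and has finite codimension over $\K$.
\end{enumerate}
\end{thm}

The difficulty is that the sheaf generated by an ideal $I\subset F$ can have global sections outside $I$. We will control these sections by passing to a smaller ideal, still of finite codimension.

\subsection{Subspaces of Rees spaces}

Let $M$ be a Rees space and $\huaM=\huaO M$. Then $\huaM\cong\bigoplus_jE^j\otimes\huaO(j)$ and $\Gamma(\huaM)=M$. For a subspace $Y\subset M$, put
$$\Theta(Y)=\{(a,b)\in Y\times Y\mid a=\hbar b\}.$$
Let $\widetilde\huaY$ be the cokernel of the map
\begin{equation}\label{eq:pencil}
\Theta(Y)\otimes\huaO(-1)\longrightarrow Y\otimes\huaO,\qquad(a,b)\longmapsto va-ub.
\end{equation}
Its generic fibre $\widetilde Y$ is the quotient of $Y\otimes_\K\LL$ by the span of the elements $a\otimes1-b\otimes\hbar$ with $(a,b)\in\Theta(Y)$. There is a natural map $\widetilde\huaY\to\huaM$ with image $\huaO Y$.

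\begin{lem}\label{lem:pencil}
Assume that $Y$ has finite codimension in $M$.
\begin{enumerate}[\rm(i)]
\item The kernel $\huaH$ of $\widetilde\huaY\to\huaM$ is a vector bundle of finite rank, and the cokernel is a coherent sheaf. If $Y=M$, both are zero.
\item Let $Y_1\subset Y$ be a subspace. If $\widetilde Y\to E\otimes\LL$ is injective on the $\LL$-span of the image of $Y_1$, then $\Gamma(\huaO Y_1)\subset Y$.
\end{enumerate}
\end{lem}
\pf (i) For $Y=M$, \eqref{eq:pencil} is a direct sum of the standard resolutions $0\to\huaO(-1)^j\to\huaO^{j+1}\to\huaO(j)\to0$. Hence \eqref{eq:pencil} is injective for every $Y$. By the snake lemma, the kernel and the cokernel in question are those of
$$\big(\Theta(M)/\Theta(Y)\big)\otimes\huaO(-1)\longrightarrow(M/Y)\otimes\huaO.$$
This is a map between vector bundles of finite rank on a smooth curve, so (i) holds.

(ii) Since $\huaO(-1)$ has no cohomology, $\Gamma(\widetilde\huaY)=Y$. Let $\huaY_1\subset\widetilde\huaY$ be the subsheaf generated by $Y_1$. The kernel of the surjection $\huaY_1\to\huaO Y_1$ lies in $\huaH$, so it is torsion free. Its generic fibre is zero by assumption, so it is zero. Thus $\Gamma(\huaO Y_1)=\Gamma(\huaY_1)\subset Y$.\qed

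\subsection{The algebra of operators}

Let $D$ be the free unital associative $\K$-algebra on symbols $l_i,r_i,d_i$, for $1\leq i\leq r$. It acts on $F$, and on every $T_\LL^+$-bimodule, by
$$l_ia=x_ia,\qquad r_ia=ax_i,\qquad d_ia=\hbar^{-1}[x_i,a].$$
The $D$-submodules of $F$ are exactly its ideals. Indeed, the Leibniz rule and the Jacobi identity express the left and right multiplications by $ab$ and $\{a,b\}$, as well as $\ad_{ab}$ and $\ad_{\{a,b\}}$, in terms of the corresponding operators for $a$ and $b$. In particular, $V$ generates $F$ as a $D$-module.

For $\chi\in\K^r$, let $\frka_\chi\subset D$ be the kernel of the character $l_i,r_i\mapsto\chi_i$, $d_i\mapsto0$. Let $\frkm_\chi\subset T_\LL^+$ be the ideal generated by the $x_i-\chi_i$. For a finite set $\Sigma\subset\K^r$ containing $0$, put
$$\frka=\bigcap_{\chi\in\Sigma}\frka_\chi,\qquad\frkb_m=\bigcap_{\chi\in\Sigma}\frkm_\chi^m.$$
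A $D$-module is called {\bf $\Sigma$-nilpotent} if a power of $\frka$ annihilates it. For example, $T_\LL^+/\frkb_m$ is $\Sigma$-nilpotent.

Over a finitely generated algebra, a submodule of finite codimension in a finitely generated module is finitely generated. By induction on $n$, it follows that
\begin{equation}\label{eq:cofinite}
\dim F/I<\infty\quad\Longrightarrow\quad\dim F/\frka^nI<\infty
\end{equation}
for every ideal $I\subset F$.

\begin{lem}\label{lem:bundle}
Let $D$ act by endomorphisms on a vector bundle $\huaE$ of finite rank on $\PP^1$. Assume that $l_ir_j=r_jl_i$ and $v(l_i-r_i)=ud_i$ on $\huaE$ for all $i,j$. Then $\huaE$ is $\Sigma$-nilpotent for some $\Sigma$.
\end{lem}
\pf The image $\overline D$ of $D$ in $\operatorname{End}(\huaE)$ is finite dimensional over $\K$. Since $d_i$ vanishes at the point $v=0$, there is a map $b_i:\huaE\to\huaE(-1)$ with $d_i=vb_i$, and then $l_i-r_i=ub_i$. So every element in the $N$-th power of the ideal generated by the $d_i$ and $l_i-r_i$ factors through a map $\huaE\to\huaE(-N)$. For large $N$, there are no such nonzero maps. Hence this ideal is nilpotent in $\overline D$. The quotient by it is commutative, because $l_ir_j=r_jl_i$. Thus the maximal ideals of $\overline D$ are the images of finitely many $\frka_\chi$. If $\Sigma$ contains these $\chi$, then $\frka$ maps into the radical of $\overline D$.\qed

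\begin{lem}\label{lem:ideals}
\begin{enumerate}[\rm(i)]
\item Let $B$ be a quotient algebra of $T_\LL^+$ which is finite dimensional over $\LL$ and $\Sigma$-nilpotent. Then $B=\prod_{\chi\in\Sigma}B_\chi$, where the image of $\frkm_\chi$ in $B_\chi$ is nilpotent. In particular, $\frkb_m$ maps to zero in $B$ for large $m$.
\item For all $m\geq1$, we have $\frkb_{m+1}\cap[T_\LL,T_\LL]\subset\sum_i[x_i,\frkb_m]$.
\end{enumerate}
\end{lem}
\pf (i) Each composition factor of the bimodule $B$ is one dimensional, with the same character $\chi\in\Sigma$ acting on both sides. So $B/\rad B$ is a product of copies of $\LL$ indexed by a subset of $\Sigma$. Lift its primitive idempotents to orthogonal idempotents $e_\chi\in B$. For $\chi\neq\chi'$, the exact functor $e_\chi(-)e_{\chi'}$ kills all the composition factors, so $e_\chi Be_{\chi'}=0$. Thus the $e_\chi$ are central, and we take $B_\chi=e_\chi B$, with $B_\chi=0$ for the remaining $\chi$.

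(ii) Let $w=\sum_i[x_i,g_i]\in\frkb_{m+1}$. For $\chi\in\Sigma$, grade $T_\LL^+$ by the degree in the variables $x_i-\chi_i$, and let $g_i^\chi$ be the part of $g_i$ of degree less than $m$. Since $w\in\frkm_\chi^{m+1}$, we have $\sum_i[x_i,g_i^\chi]=0$. By \eqref{eq:gradient}, $g_i^\chi=\partial_iw_\chi$ for some $w_\chi$. The Chinese remainder theorem gives $w'$ with $w'\equiv w_\chi$ modulo $\frkm_\chi^{m+1}$ for all $\chi\in\Sigma$. As $\partial_i\frkm_\chi^{m+1}\subset\frkm_\chi^m$, we get $g_i-\partial_iw'\in\frkb_m$. Finally, $w=\sum_i[x_i,g_i-\partial_iw']$ by \eqref{eq:gradient}.\qed

\subsection{Proof of Theorem \ref{thm:local}}

Let $I\subset F$ be an ideal of finite codimension on which $\varphi$ vanishes. Apply the construction \eqref{eq:pencil} to $I\subset F$. We obtain a sheaf $\widetilde{\mathcal I}$ with generic fibre $W$, and a map $\epsilon:W\to T_\LL$. Put
$$H=\ker\epsilon,\qquad J=\epsilon(W)=\LL I.$$
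By Lemma \ref{lem:pencil}, $H$ is the generic fibre of a vector bundle $\huaH$ of finite rank.

The algebra $F$ acts on $W$ by left and right multiplication. If $(a,b)\in\Theta(F)$ and $c\in I$, then $(ac,bc)$ and $(ca,cb)$ belong to $\Theta(I)$. Since $\widetilde F=T_\LL$, these actions make $W$ a $T_\LL^+$-bimodule. The map $\epsilon$ is a bimodule map, and
\begin{equation}\label{eq:crossed}
\epsilon(y)z=y\epsilon(z),\qquad\forall~y,z\in W,
\end{equation}
because for $y,z\in I$ both sides are the class of $yz$.

The algebra $D$ acts on $I$ and $\Theta(I)$, hence on $\widetilde{\mathcal I}$. For $c\in I$, we have $([x_i,c],\{x_i,c\})\in\Theta(I)$. So $v(l_i-r_i)=ud_i$ on $\widetilde{\mathcal I}$, and the action of $D$ on $W$ is the one given by the bimodule structure. Apply Lemma \ref{lem:bundle} to the direct sum of $\huaH$ and the torsion free quotient of $\huaO F/\huaO I$. We get a set $\Sigma\ni0$ such that $H$ and $T_\LL/J$ are $\Sigma$-nilpotent. Then $B=T_\LL^+/J$ is $\Sigma$-nilpotent as well.

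\vspace{2mm}\noindent{\bf Step 1.} {\em There is $n_0$ such that $\frka^{n_0}W\cap H=0$.}

By \eqref{eq:crossed}, we have $JH=0$ and $JW=WJ$. Hence there is a well-defined surjection
$$J\otimes_{T_\LL^+}J\longrightarrow JW,\qquad j\otimes\epsilon(z)\longmapsto jz.$$
Its composite with $\epsilon$ is the multiplication map. This map is injective, since every right ideal of a free associative algebra is a free module \cite{Cohn}. Therefore $JW\cap H=0$, and $H$ embeds in the $B$-bimodule $\overline W=W/JW$.

Let $e_\chi$ be the central idempotents of $B$ given by Lemma \ref{lem:ideals}(i). Then $\overline W$ is the direct sum of the sub-bimodules
$$\overline W'=\bigoplus_\chi e_\chi\overline We_\chi,\qquad\overline W''=\bigoplus_{\chi\neq\chi'}e_\chi\overline We_{\chi'}.$$
On $e_\chi\overline We_\chi$, the ideal $\frka_\chi$ acts through the radical of $B_\chi\otimes_\LL B_\chi^{\rm op}$. So $\overline W'$ is $\Sigma$-nilpotent, and $\frka^{n_0}\overline W\subset\overline W''$ for large $n_0$. On the other hand, $H$ is finite dimensional over $\LL$ and $\Sigma$-nilpotent. As in the proof of Lemma \ref{lem:ideals}(i), $e_\chi He_{\chi'}=0$ for $\chi\neq\chi'$. Thus $H\subset\overline W'$, and the claim follows.

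\vspace{2mm}\noindent{\bf Step 2.} {\em For large $n$, the image $Y_1$ of $\frka^nI$ in $F_\natural$ satisfies $\varphi(\Gamma(\huaO Y_1))=0$.}

Put $W_0=\frka^{n_0}W$. By Step 1, $\epsilon$ maps $W_0$ isomorphically onto the ideal $J_0=\frka^{n_0}J$. The algebra $T_\LL^+/J_0$ is $\Sigma$-nilpotent, and it is finite dimensional over $\LL$ by \eqref{eq:cofinite}. So $\frkb_m\subset J_0$ for some $m\geq1$, by Lemma \ref{lem:ideals}(i). Choose $n\geq n_0$ with $\frka^nJ\subset\frkb_{m+1}$.

Let $Y$ be the kernel of $\varphi$ in the Rees space $F_\natural$. The projection $I\to Y$ maps $\Theta(I)$ into $\Theta(Y)$, so it induces an $\LL$-linear map $\tau:W\to\widetilde Y$. We have $\tau([x_i,z])=0$ for all $z\in W$. The image of $\tau(z)$ in $T_\LL/[T_\LL,T_\LL]$ is the class of $\epsilon(z)$. The $\LL$-span of the image of $Y_1$ in $\widetilde Y$ is $\tau(\frka^nW)$.

Suppose that $z\in\frka^nW$ and that $\tau(z)$ maps to zero in $T_\LL/[T_\LL,T_\LL]$. Then $\epsilon(z)\in\frkb_{m+1}\cap[T_\LL,T_\LL]$. By Lemma \ref{lem:ideals}(ii), there are $z_i\in W_0$ with $\epsilon(z)=\sum_i[x_i,\epsilon(z_i)]$. Since $\epsilon$ is injective on $W_0$, we get $z=\sum_i[x_i,z_i]$, and so $\tau(z)=0$. Lemma \ref{lem:pencil}(ii) now gives $\Gamma(\huaO Y_1)\subset Y$.

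\vspace{2mm}\noindent{\bf Step 3.} By \eqref{eq:cofinite}, the sheaf $\mathcal C=\huaO F_\natural/\huaO Y_1$ is coherent. The kernel of $F_\natural\to\Gamma(\mathcal C)$ is $\Gamma(\huaO Y_1)$. By Step 2, $\varphi$ is therefore induced by a functional on the finite dimensional space $\Gamma(\mathcal C)$. By Krull's intersection theorem, there are a finite set $Z$ and an integer $N$ such that
$$\Gamma(\mathcal C)\longrightarrow\bigoplus_{p\in Z}\mathcal C_p/t^N\mathcal C_p$$
is injective. Extend the functional to the right hand side, and let $\varphi_p$ be the pullback of its $p$-th component to $F_p$. Then $\varphi_p$ vanishes on $F_p\cap[T_\LL,T_\LL]$. It also vanishes on the ideal $\huaO_p\frka^nI+t^NF_p$, which has finite codimension.\qed

\section{Traces as coefficients of characters}\label{sec:matrix}

Let $\huaT$ be the span of the functionals on $T^+$ of the form
$$w\longmapsto[s^d]\tr\sigma(w),$$
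where $d\geq0$ and $\sigma:T^+\to M_n(\K[s])$ is a unital homomorphism. It contains the characters of finite dimensional representations. If $\alpha_1,\dots,\alpha_r$ are matrix coefficients of finite dimensional representations of $T^+$, then $\huaT$ also contains
\begin{equation}\label{eq:exact}
w\longmapsto\sum_i\alpha_i(\partial_iw).
\end{equation}
To see this, write $\alpha_i(w)=\tr(A_i\sigma_0(w))$ for a single representation $\sigma_0$, and take $\sigma(x_i)=\sigma_0(x_i)+sA_i$ and $d=1$.

We will use an elementary form of the homotopy invariance of cyclic homology; compare \cite{Goo}. Let $\tau$ be a functional on a unital algebra $A$ vanishing on $[A,A]$. Given $a_i,b_i\in A$, define $\rho_s:T^+\to A$ by $\rho_s(x_i)=a_i+sb_i$. Then
$$\frac{d}{ds}\tau(\rho_s(w))=\sum_i\tau\big(b_i\rho_s(\partial_iw)\big).$$
By interpolation, for each $N$ there are finitely many $c_j,s_j\in\K$ such that $q(1)-q(0)=\sum_jc_jq'(s_j)$ for all polynomials $q$ of degree at most $N$. Hence, for every $w$ such that $\tau(\rho_s(w))$ has degree at most $N$ in $s$, we have
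\begin{equation}\label{eq:homotopy}
\tau(\rho_1(w))-\tau(\rho_0(w))=\sum_{i,j}c_j\,\tau\big(b_i\rho_{s_j}(\partial_iw)\big).
\end{equation}

\begin{lem}\label{lem:ass}
A functional $\tau$ on $T^+$ which vanishes on $[T,T]$ and on an associative ideal of finite codimension belongs to $\huaT$.
\end{lem}
\pf Let $A$ be the quotient by that ideal. By Wedderburn's theorem, $A=A_0\oplus\rad A$ with $A_0$ a product of matrix algebras. Write the image of $x_i$ as $a_i+b_i$, with $a_i\in A_0$ and $b_i\in\rad A$. Since $\rad A$ is nilpotent, the degree of $\rho_s(w)$ is bounded independently of $w$. The right side of \eqref{eq:homotopy} has the form \eqref{eq:exact}, and $\tau\circ\rho_0$ is a linear combination of characters.\qed

For Lie algebras, we use a theorem of Harish-Chandra \cite{HC}, \cite[Theorem 2.5.7]{Dix}: if $\frkp$ is a finite dimensional Lie algebra, then its finite dimensional representations separate the points of $U(\frkp)$. Consequently, every functional on $U_e(\frkp)$ is the restriction of a matrix coefficient of such a representation.

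\begin{lem}\label{lem:Lie}
Let $\frkp$ be a finite dimensional Lie algebra, and let $\rho:T^+\to U(\frkp)$ be induced by a linear map $V\to\frkp$. Let $\psi$ be a functional on $U_e(\frkp)$ vanishing on $[\frkp,U_e(\frkp)]$. Then $\psi\circ\rho$ agrees on $U_e(\frkl)$ with an element of $\huaT$.
\end{lem}
\pf Extend $\psi$ to $U(\frkp)$ by zero on the symmetrized powers of degree greater than $e$. The extension is $\ad$-invariant, so it vanishes on commutators.

Suppose that $a_i,b_i\in\frkp$, and that the $b_i$ lie in a nilpotent ideal, of class $c$, of a Lie subalgebra containing the $a_i$. Then $\rho_s(y)$ has degree at most $c$ for $y\in\frkl$. Hence $\rho_s(w)$ has degree at most $ce$ for $w\in U_e(\frkl)$, and \eqref{eq:homotopy} applies to $\psi$ on $U_e(\frkl)$. By Proposition \ref{pro:traces}(ii), $\rho_{s_j}(\partial_iw)\in U_e(\frkp)$. On this space, $z\mapsto\psi(b_iz)$ agrees with a matrix coefficient. Thus $\psi\circ\rho_1-\psi\circ\rho_0$ agrees on $U_e(\frkl)$ with a sum of functionals \eqref{eq:exact}.

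Let $\frkp=\frks\oplus\frkr$ be a Levi decomposition, with $\frkr$ the radical. The ideal $\frkn=[\frkp,\frkr]$ is nilpotent. Let $\frkc$ be the centralizer of $\frks$ in $\frkr$, and let $\frkh$ be a Cartan subalgebra of $\frkc$. Since $\frkr=\frkc+[\frks,\frkr]$ and $\frkc=\frkh+[\frkc,\frkc]$, we have $\frkp=\frks+\frkh+\frkn$. Apply the previous paragraph first to the ideal $\frkn$ of $\frkp$, and then to the ideal $\frkh$ of $\frks\oplus\frkh$. This reduces the lemma to the case $\frkp=\frks$.

By Weyl's theorem, $U_e(\frks)$ is the direct sum of $[\frks,U_e(\frks)]$ and its subspace of central elements. A central element with trace zero on all finite dimensional simple modules acts by zero on all finite dimensional modules, and so it is zero. Hence $\psi$ agrees on $U_e(\frks)$ with a linear combination of characters.\qed

\begin{thm}\label{thm:residue}
Every finite trace $\varphi$ on $F$ is a finite sum
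$$\varphi(f)=\sum_\nu c_\nu\,[t^{m_\nu}]\tr\sigma_\nu(f),$$
where the $\sigma_\nu:F\to\sfM_{n_\nu,p_\nu}$ are homomorphisms of noncommutative Poisson algebras.
\end{thm}
\pf It suffices to treat each term $\varphi_p|_F$ of Theorem \ref{thm:local}. Choose $N$ such that the ideal in Theorem \ref{thm:local}(ii) contains $t^NF_p$. We first show that $\varphi_p|_F$ is a finite sum of functionals
\begin{equation}\label{eq:type}
f\longmapsto\theta\big([t^e]\gamma(f)\big),\qquad\theta\in\huaT.
\end{equation}
Here $\gamma:T_\LL\to T_\LL^+$ is an $\LL$-algebra homomorphism with $\gamma(F)\subset T^+[t]$ if $p\in\K$, and $\gamma(F)\subset\K+tT^+[t]$ if $p=\infty$.

Let $p\in\K$. By \eqref{eq:F}, we have $F\subset T[t]$ and $F_p=T\otimes\huaO_p$. Thus $\varphi_p(f)=\sum_{e<N}\theta_e([t^e]f)$, where $\theta_e(w)=\varphi_p(t^ew)$ for $w\in T$. Put $\theta_e(1)=0$. By Lemma \ref{lem:ass}, each $\theta_e$ lies in $\huaT$. So we may take $\gamma$ to be the inclusion.

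Let $p=\infty$, so that $t=\hbar$. Extend $\varphi_\infty$ by zero to $\huaO_\infty\oplus F_\infty$. It factors through a finite dimensional unital quotient $A$, in which $\hbar$ is nilpotent and $[a,b]=\hbar\{a,b\}$. Moreover, $\varphi_\infty$ vanishes on $\{A,A\}$. For an idempotent $z\in A$, the operator $[z,-]$ is nilpotent and equal to its own cube, so it is zero. Thus idempotents are central, and hence they are killed by all derivations. So $A$ is a product of noncommutative Poisson algebras which are local as associative algebras. Treating each factor separately, we may assume that $A$ is local.

Write the image of $x_i$ in $A$ as $\chi_i+\bar x_i$, with $\chi_i\in\K$ and $\bar x_i\in\rad A$. Let $\frkp$ be the Lie subalgebra of $(A,\{-,-\})$ generated by the $\bar x_i$. In characteristic $0$, derivations of a finite dimensional algebra preserve its radical, so $\frkp\subset\rad A$. The Rees algebra
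$$\huaR(\frkp)=\bigoplus_{e\geq0}\hbar^eU_e(\frkp)$$
is closed under the bracket \eqref{eq:Dirac}. By the Poincar\'e-Birkhoff-Witt theorem, it is the unital $\K[\hbar]$-algebra generated by the vector space $\frkp$, embedded as $\hbar\frkp$, with the relations $[y,y']=\hbar\{y,y'\}$. So there is a homomorphism $\kappa:\huaR(\frkp)\to A$ with $\kappa(\hbar y)=y$. It preserves brackets, because it does so on generators. Since $\kappa(\hbar^eU_e(\frkp))\subset(\rad A)^e$, the functionals
$$\psi_e(z)=\varphi_\infty(\kappa(\hbar^ez)),\qquad z\in U_e(\frkp),$$
vanish for large $e$. They kill $[\frkp,U_e(\frkp)]$, because $\hbar^e[y,z]=\{\hbar y,\hbar^ez\}$.

Define $\gamma(x_i)=\chi_i+\hbar x_i$, and let $\rho:T^+\to U(\frkp)$ be induced by $x_i\mapsto\bar x_i\in\frkp$. Then $\gamma(F)\subset\huaR(\frkl)\subset\K+tT^+[t]$. The composite
$$F\stackrel{\gamma}{\longrightarrow}\huaR(\frkl)\stackrel{\rho}{\longrightarrow}\huaR(\frkp)\stackrel{\kappa}{\longrightarrow}A$$
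is the natural map, as one checks on the generators. Therefore $\varphi_\infty(f)=\sum_e\psi_e\big(\rho([t^e]\gamma(f))\big)$, where $[t^e]\gamma(f)\in U_e(\frkl)$. By Lemma \ref{lem:Lie}, each summand has the form \eqref{eq:type}.

It remains to treat \eqref{eq:type} with $\theta=[s^d]\tr\sigma$. For $c\in\K$, let $\sigma^{(c)}$ be the composite of $\gamma$ with the $\LL$-algebra homomorphism $T_\LL^+\to M_n(\LL)$ obtained from $\sigma$ by setting $s=ct$. It preserves the bracket \eqref{eq:Dirac} and maps $F$ into $\sfM_{n,p}$. We have
$$[t^{d+e}]\tr\sigma^{(c)}(f)=\sum_{j=0}^{d+e}c^j\,[s^j]\tr\sigma\big([t^{d+e-j}]\gamma(f)\big).$$
The functional \eqref{eq:type} is the coefficient of $c^d$ in this polynomial. So it is a linear combination of the values at $d+e+1$ distinct points $c$, with coefficients independent of $f$.\qed

\section{Matrix models, Manin triples and bialgebras}\label{sec:main}

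\noindent{\bf Proof of Theorem \ref{thm:B}.} (i) The form \eqref{eq:form} is invariant. It has finite rank, since its radical contains $t^N\sfM$ for large $N$. So for every subalgebra $Q\subset\sfM$, the subspace $Q\cap Q^\perp$ is an ideal of $Q$, and the quotient is a quadratic algebra.

Conversely, let $(P,\frkB)$ be quadratic. It is coherent by Proposition \ref{pro:basic}(ii), so for a suitable $V$ there is a surjection $\pi:F\to P$. Let $I=\ker\pi$. By Proposition \ref{pro:traces}(iii), there is a trace $\varphi$ with $\frkB(\pi a,\pi b)=\varphi(ab)$. It vanishes on
$$\frka_0I=\sum_i\big(x_iI+Ix_i+\{x_i,I\}\big),$$
which is an ideal of finite codimension by \eqref{eq:cofinite} with $\Sigma=\{0\}$. Thus $\varphi$ is finite. Theorem \ref{thm:residue} gives a matrix model $\sfM$ and a homomorphism $\sigma=(\sigma_\nu):F\to\sfM$ such that
$$\langle\sigma(a),\sigma(b)\rangle=\varphi(ab)=\frkB(\pi a,\pi b),\qquad\forall~a,b\in F.$$
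Since $\frkB$ is nondegenerate, $\ker\sigma\subset I$. So $\pi$ factors through a surjection from $Q=\sigma(F)$ onto $P$. This surjection preserves the forms, and hence its kernel is $Q\cap Q^\perp$.

(ii) Let $Q=Q_++Q_-$. The images of $Q_+$ and $Q_-$ in the quadratic algebra $Q/(Q\cap Q^\perp)$ are isotropic subalgebras which span it. Their intersection is orthogonal to the whole algebra, so it is zero, and we have a Manin triple. Since $Q_\pm\cap Q^\perp=Q_\pm\cap Q_\mp^\perp$, the corresponding bialgebra is the stated one.

Conversely, let $P$ be a finite dimensional noncommutative Poisson bialgebra. By (i), its double $P\oplus P^*$ has the form $Q/(Q\cap Q^\perp)$. The preimages $Q_+$ and $Q_-$ of $P$ and $P^*$ in $Q$ are isotropic subalgebras with sum $Q$, and they give back $P$.\qed

\noindent{\bf Proof of Theorem \ref{thm:A}.} Let $P$ be coherent. By Proposition \ref{pro:basic}(iii) and Theorem \ref{thm:B}(i), it is a quotient of $Q/(Q\cap Q^\perp)$ for a subalgebra $Q$ of a matrix model $\sfM$. For large $N$, we have $Q\cap t^N\sfM\subset Q\cap Q^\perp$. So $P$ is a subquotient of $\sfM/t^N\sfM$, which proves (i)$\Rightarrow$(iii). The block diagonal embedding of $\sfM$ in one matrix algebra over $\K[\hbar,\hbar^{-1}]$ gives (iii)$\Rightarrow$(ii). Finally, (ii)$\Rightarrow$(i) holds because coherence is an identity satisfied by the bracket \eqref{eq:Dirac}.\qed

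For Lie algebras, the result can be stated without $\hbar$.

\begin{cor}\label{cor:Lie}
Every finite dimensional quadratic Lie algebra is isometrically isomorphic to $Q/(Q\cap Q^\perp)$, where $Q$ is a Lie subalgebra of a finite direct sum $\bigoplus_\nu\mathfrak{gl}_{n_\nu}(\K[t])$ with a form \eqref{eq:form}. Every finite dimensional Lie bialgebra is obtained, as in Theorem \ref{thm:B}(ii), from two isotropic Lie subalgebras of such a direct sum.
\end{cor}
\pf Let $(\frkp,\frkB)$ be a quadratic Lie algebra, and let $\rho:\frkl\to\frkp$ be a surjection. Define $\psi$ on $U_2(\frkp)$ by $\psi(yz)=\frkB(y,z)$ for $y,z\in\frkp$, and by zero on $\K\oplus\frkp$. It is well defined and $\ad$-invariant. By Lemma \ref{lem:Lie}, there are homomorphisms $\sigma_\nu:T^+\to M_{n_\nu}(\K[t])$ with
$$\frkB(\rho y,\rho z)=\sum_\nu c_\nu[t^{m_\nu}]\tr\big(\sigma_\nu(y)\sigma_\nu(z)\big),\qquad\forall~y,z\in\frkl.$$
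Let $Q$ be the image of $\frkl$ under $(\sigma_\nu)$, and argue as in the proof of Theorem \ref{thm:B}.\qed

\begin{ex}{\rm
Take $\sfM=\sfM_{2,\infty}$ with the form $[t^2]\tr(ab)$. The subalgebra $t\,\mathfrak{sl}_2\oplus t^2M_2(\K[t])$ gives the Lie algebra $\mathfrak{sl}_2$ with the zero product and its trace form. The larger subalgebra
$$Q=\K1\oplus t\,\mathfrak{sl}_2\oplus t^2M_2(\K[t])$$
has $Q\cap Q^\perp=t^2\mathfrak{sl}_2\oplus t^3M_2(\K[t])$. The quotient is $\K1\oplus\mathfrak{sl}_2\oplus\K z$, where $z$ is the class of $t^21$. For $x,y\in\mathfrak{sl}_2$, the product is $xy=\frac12\tr(xy)z$ and the bracket is that of $\mathfrak{sl}_2$. This is a commutative quadratic Poisson algebra with a nonzero bracket.
}\end{ex}

\begin{rmk}{\rm
Theorem \ref{thm:B} is a realization theorem, and it does not assert that a Poisson bialgebra has a flat deformation in the sense of \cite{CB}. The subalgebras $Q_\pm$ are only required to be isotropic, and they need not span the matrix model. Different pairs can give the same bialgebra, and we make no claim about the size of the matrices that are needed.
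}\end{rmk}

\end{document}
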